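\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Affine transformations of large order]{A short classification of the affine transformations with large orders or few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Morris, Praeger and Spiga classified the affine transformations of $\F_p^d$ of order at least $p^d/4$. We give a short proof, based on a single identity for the order. It yields necessary and sufficient conditions for every prime $p$, and shows that two lines of their tables have to be enlarged. As an application we recover their list of the affine transformations with at most four cycles.
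\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Landau~\cite{Landau}, the largest order of a permutation of $n$ points grows faster than any power of $n$. An invertible affine transformation of a vector space with $n$ elements, on the other hand, has order at most $n$, and few come close to this bound. Guest, Morris, Praeger and Spiga~\cite[Theorem~1.1]{GMPS} listed those of order at least $n/4$, in three tables with $31$ lines in all. This list underlies the affine case of their work on primitive groups containing elements of large order or with few cycles~\cite{GMPS,GMPScycles}.

The proof in~\cite{GMPS} has six cases, according to whether the transformation has the same order as its linear part and whether the characteristic is $2$, $3$ or larger. These are subdivided by the number and shape of the indecomposable summands, and the subcases are settled by separate estimates, using the maximal element orders of $\GL_d(p)$ and $\SL_d(p)$.

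Our aim is to replace these estimates by one identity. Let $p$ be a prime, let $g\in\AGL_d(p)$ have linear part $h$, and let $d_1,\dots,d_t$ be the degrees of the distinct irreducible factors, other than $x-1$, of the characteristic polynomial of $h$. We shall see that the order $|g|$ satisfies
\[
\frac{|g|}{p^d}=\frac{1}{ip^e}\prod_{j=1}^t\bigl(1-p^{-d_j}\bigr),
\]
where $i\ge1$ and $e\geq0$ are integers. If $|g|\ge p^d/4$, then $ip^e\le4$. The bound on $i$ determines the possible irreducible factors, and the bound on $e$ determines the rest of $h$ by a count of degrees. Each of these two steps is carried out only once.

We write $s_m$ for any Singer cycle of $\GL_m(p)$, that is, any generator of the multiplicative group of a field of $p^m$ matrices, and $J_m$ for the unipotent Jordan block of size $m$. Direct summands of dimension $0$ are allowed.

\begin{theorem}\label{thm:orders}
Let $p$ be a prime, let $d\geq1$, and let $g\in\AGL_d(p)$ have linear part $h$. Then $|g|\ge p^d/4$ if and only if there are a matrix $s$ in Table~$\ref{tab:cores}$ and an integer $e$ satisfying
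\begin{equation}\label{eq:e}
e=0;\qquad\text{or}\quad e=1,\ p\le3,\ i=1\text{ and all }d_j\ge2;\qquad\text{or}\quad e=p=2\text{ and }t=0,
\end{equation}
such that one of the following holds.
\begin{itemize}
\item[(a)] $h$ is conjugate to $u\oplus s$ and $|g|=p^c|s|$, where $u$ is a unipotent matrix listed in Table~$\ref{tab:unip}$ for the parameters $e$, $p$ and $c$.
\item[(b)] $h$ is conjugate to the matrix obtained from $s$ by replacing one of its $t$ summands, say $a$, of dimension $e+1$, by $a\otimes J_2$; and $|g|=p|s|$.
\end{itemize}
Moreover $|g|=p|h|$ for the starred entries of Table~$\ref{tab:unip}$, and $|g|=|h|$ in all other cases.
\end{theorem}

For $p=2$ the tables of~\cite{GMPS} include some elements of order less than $2^d/4$ (see~\cite[Remark~1.2]{GMPS}), whereas Theorem~\ref{thm:orders} is exact. Writing out its cases gives the theorem of~\cite{GMPS}, with an amendment that cannot be avoided. All our references to~\cite{GMPS} are to the arXiv version; we have not compared it with the journal version.

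\begin{corollary}\label{cor:GMPS}
If $|g|\ge p^d/4$, then $g$ and $h$ occur in Tables~$2$--$4$ of~\cite{GMPS}, provided that in Table~$3$ there the summand $s_{d_1}$ may also be taken to be
\begin{itemize}
\item[(i)] $s_{d_1}^2$, with $d_1\geq3$ odd, in line~$2$;
\item[(ii)] $s_{d_1}^3$, with $d_1\geq4$ and $3\nmid d_1$, in line~$12$.
\end{itemize}
Lines~$5$, $14$ and~$15$ of that table refer to these two lines and are to be read accordingly.
\end{corollary}

\begin{remark}
Both additions are needed. The matrix $s_3^2\oplus s_1\in\GL_4(3)$ has order $26>3^4/4$, and $s_4^3\oplus s_6\in\GL_{10}(2)$ has order $315>2^{10}/4$. Their first summands are irreducible of orders $13$ and $5$, so are not Singer cycles, and neither matrix occurs in the tables as printed.
\end{remark}

A permutation of $p^d$ points with at most four cycles has order at least $p^d/4$, so Theorem~\ref{thm:orders} applies to it. This leads to a short proof of~\cite[Theorem~1.5]{GMPS}, which needs no amendment. Let $z(g)$ be the number of cycles of $g$, fixed points included. For $b\geq1$ let $T_b\in\AGL_b(p)$ be the map $y\mapsto yJ_b+(1,0,\dots,0)$, and let $T_0$ and $J_0$ be the identity of the zero space.

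\begin{theorem}\label{thm:cycles}
An element $g\in\AGL_d(p)$ has at most four cycles on $\F_p^d$ if and only if it is conjugate to one of the following:
\begin{itemize}
\item[(a)] $f\oplus s$, where $f$ and $s$ are in Table~$\ref{tab:cycles}$ and $z(f)z(s)\le4$;
\item[(b)] $s_1\otimes J_2$, or, when $p=2$, $s_2\otimes J_2$ or $J_3$.
\end{itemize}
\end{theorem}

The tools we use are not new. Reading off the order and cycles of a matrix from its canonical form goes back at least to Elspas~\cite{Elspas}; see also~\cite[Chapter~3]{LN}. Cycle types of affine maps were computed by Fripertinger~\cite{Frip}, and the order formula behind our Lemma~\ref{lem:order} can be found in Hou~\cite[Section~3]{Hou}; compare also~\cite[Lemma~2.3]{GMPS}. Apart from~\cite{GMPS}, the closest work is that of Bors~\cite{Bors1}, \cite[Sections~2 and~3]{Bors2}, who treats the threshold $p^d/2$ by examining the blocks of the canonical form, and in whose results the product $\prod(1-2^{-d_j})$ already appears. Elements of primitive groups with at most two cycles were studied by M\"uller~\cite{Mueller}. What we add is the use of the integers $i$ and $e$ to separate the problem into two small ones.

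We do not reprove the applications to primitive groups in~\cite[Theorems~1.3 and~1.6]{GMPS}, which depend on the classification of finite simple groups and on computer calculations, and we have not examined whether the additional elements affect them.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccllc}
\hline
Line&$p$&$t$&$s$&Conditions&$i$\\ \hline
1&any&$0$&empty&&$1$\\
2&any&$1$&$s_{d_1}^i$&$i\mid p^{d_1}-1$ and $i<p^{d_1}-1$&$1,2,3$\\
3&$2$&$\ge2$&$s_{d_1}\oplus s_{d_2}\oplus\dots\oplus s_{d_t}$&$d_j\ge2$ pairwise coprime&$1$\\
4&$2$&$\ge2$&$s_{d_1}^3\oplus s_{d_2}\oplus\dots\oplus s_{d_t}$&$d_j\ge3$ pairwise coprime, $d_1$ even&$3$\\
5&$2$&$\ge2$&$s_{d_1}^k\oplus s_{d_2}\oplus\dots\oplus s_{d_t}$&$d_j\ge3$, $(d_1,d_2)=2$, other pairs coprime;&$3$\\
 &&&&$k=1$, or $k=3$ and $3\nmid d_1$&\\
6&$3$&$2$&$s_{d_1}^k\oplus s_{d_2}$&$d_1\ge2$, $(d_1,d_2)=1$;&$2$\\
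 &&&&$k=1$, or $k=2$ and $2\nmid d_1$&\\ \hline
\end{tabular}
\medskip
\caption{The matrices $s$. In each line $|s|=\frac1i\prod_j(p^{d_j}-1)$.}\label{tab:cores}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccllll}
\hline
$e$&$p$&$c=0$&$c=1$&$c=2$&$c=3$\\ \hline
$0$&odd&empty&$[1]^*$&&\\
$0$&$2$&empty&$[1]^*$&$[2]^*$&\\
$1$&$3$&$[1]$&$[2]$, $[1,1]^*$&$[3]^*$&\\
$1$&$2$&$[1]$&$[2]$, $[1,1]^*$&$[3]$, $[2,1]^*$&$[4]^*$\\
$2$&$2$&$[1,1]$&$[2,1]$, $[1,1,1]^*$&$[4]$, $[3,1]$, $[2,2]^*$, $[2,1,1]^*$&$[5]$, $[4,1]^*$\\ \hline
\end{tabular}
\medskip
\caption{Jordan block sizes of $u$. The nonempty entries are the partitions of $c+e$ whose largest part $m$ satisfies $p^{c-1}\le m\le p^c$. A star means that $m=p^{c-1}$.}\label{tab:unip}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{clc}
\hline
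$p$&$f$&$z(f)$\\ \hline
any&$T_0$, $T_1$, and $T_2$ if $p=2$&$1$\\
$2$&$J_1$, $T_1\oplus J_1$, $T_3$, $T_2\oplus J_1$, $T_4$&$2$\\
$3$&$J_1$, $T_2$, $T_1\oplus J_1$, $T_3$&$3$\\
$2$&$J_1\oplus J_1$, $T_1\oplus J_2$, $T_1\oplus J_1\oplus J_1$, $T_3\oplus J_1$,&$4$\\
&$T_2\oplus J_2$, $T_2\oplus J_1\oplus J_1$, $T_5$, $T_4\oplus J_1$&\\ \hline
\end{tabular}\qquad
\begin{tabular}[t]{lc}
\hline
$s$ in Table~\ref{tab:cores}&$z(s)$\\ \hline
line 1&$1$\\
line 2&$1+i$\\
line 3 with $t=2$&$4$\\ \hline
\end{tabular}
\medskip
\caption{The summands in Theorem~\ref{thm:cycles}(a).}\label{tab:cycles}
\end{table}

\section{Notation and preliminaries}

Matrices act on row vectors, $J_m$ is upper triangular, and $(m,n)$ denotes a greatest common divisor. For Theorem~\ref{thm:orders} we need only the rational canonical form, basic facts on finite fields, and the formula $(p^m-1,p^n-1)=p^{(m,n)}-1$.

\begin{notation}\label{not}
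Let $V=\F_p^d$ and let $g\colon y\mapsto yh+w$, where $h\in\GL(V)$ and $w\in V$.
\begin{itemize}
\item[(a)] Let $\chi$ and $\mu$ be the characteristic and minimal polynomials of $h$, and let $m$ be the largest multiplicity of an irreducible factor in $\mu$.
\item[(b)] Let $\varphi_1,\dots,\varphi_t$ be the distinct monic irreducible factors of $\chi$ other than $x-1$, let $d_j=\deg\varphi_j$, and define the polynomial $\rho$ by
\[
\chi=\varphi_1\cdots\varphi_t\,\rho .
\]
\item[(c)] Let $a_j$ be the companion matrix of $\varphi_j$, and put $N_j=p^{d_j}-1$. The multiplicative group of the field $\F_p[a_j]$ is cyclic of order $N_j$. Hence $a_j=s_{d_j}^{k_j}$ for some Singer cycle $s_{d_j}$, where $k_j=N_j/|a_j|<N_j$.
\item[(d)] Put $s=a_1\oplus\dots\oplus a_t$, so that $|s|=\lcm(|a_1|,\dots,|a_t|)$, and put
\[
i=\frac{N_1\cdots N_t}{|s|},\qquad \theta=\prod_{j=1}^t\bigl(1-p^{-d_j}\bigr).
\]
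Then $i$ is a positive integer prime to $p$. If $t=0$ then $|s|=i=\theta=1$, and otherwise $\theta<1$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:order}
There is an integer $c\ge0$ with the following properties.
\begin{itemize}
\item[(a)] $|g|=p^c|s|$ and $p^{c-1}\le m\le p^c$.
\item[(b)] $|g|=p|h|$ if $m=p^{c-1}$, and $|g|=|h|$ otherwise.
\item[(c)] If $c\ge1$, then $\varphi^{p^{c-1}}$ divides $\rho$ for some monic irreducible polynomial $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear map $\hat g\colon(y,\lambda)\mapsto(yh+\lambda w,\lambda)$ of $V\oplus\F_p$ has the same order as $g$. It restricts to $h$ on $V$, and the image of $\hat g-1$ lies in $V$. So its minimal polynomial $\hat\mu$ satisfies $\mu\mid\hat\mu\mid(x-1)\mu$. Let $\varphi$ be an irreducible factor of $\hat\mu$ of largest multiplicity, say $\hat m$. Then $m\le\hat m\le m+1$.

If $p\nmid\ell$, then $x^{\ell p^\alpha}-1=(x^\ell-1)^{p^\alpha}$ and $x^\ell-1$ is squarefree. Thus $\hat\mu$ divides $x^{\ell p^\alpha}-1$ if and only if $|s|$ divides $\ell$ and $p^\alpha\ge\hat m$. Hence $|g|=p^c|s|$, where $c\geq0$ is least with $p^c\ge\hat m$. In the same way $|h|/|s|$ is the least power of $p$ that is at least $m$. Parts (a) and (b) follow.

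Finally, $\varphi^{\hat m}$ divides $(x-1)\chi=(x-1)\varphi_1\cdots\varphi_t\,\rho$, and $(x-1)\varphi_1\cdots\varphi_t$ is squarefree. So $\varphi^{\hat m-1}$ divides $\rho$. If $c\ge1$ then $\hat m-1\ge p^{c-1}$, which gives (c).
\end{proof}

\begin{corollary}\label{cor:identity}
The integer $e=\deg\rho-c$ is nonnegative, and
\begin{equation}\label{eq:main}
\frac{|g|}{p^d}=\frac{\theta}{ip^e}.
\end{equation}
\end{corollary}

\begin{proof}
If $c\geq1$ then $\deg\rho\ge p^{c-1}\ge c$, so $e\ge0$ in all cases. For~\eqref{eq:main}, combine $|g|=p^cN_1\cdots N_t/i$ with $d=c+e+d_1+\dots+d_t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:orders}}

\begin{proof}[Proof of Theorem~$\ref{thm:orders}$]
Suppose that $|g|\ge p^d/4$, and take $s$, $c$ and $e$ as in Section~2. By~\eqref{eq:main},
\begin{equation}\label{eq:ineq}
ip^e\le4\theta .
\end{equation}
In particular $i\le3$. If $e\ge1$, then $p^e\le4$, and $i=1$ because $i$ is prime to $p$. If $e=2$, then $p=2$ and $\theta=1$, so $t=0$. A factor $\varphi_j$ is never linear when $p=2$, nor when $p=3$ and $e=1$, since then $\theta\ge3/4$. This proves~\eqref{eq:e}.

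\medskip\noindent
{\it The matrix $s$.}\quad
If $t\le1$, then $s$ is in line~1 or~2 of Table~\ref{tab:cores}, so let $t\ge2$. We have
\[
i=k_1\cdots k_t\cdot\frac{|a_1|\cdots|a_t|}{\lcm(|a_1|,\dots,|a_t|)}\le3 .
\]
Hence at most one $k_j$ exceeds $1$; if one does, then it equals $i$, and $|a_1|,\dots,|a_t|$ are pairwise coprime.

If the $N_j$ are pairwise coprime, then $p=2$, the $d_j$ are pairwise coprime, and $i=k_1\cdots k_t\in\{1,3\}$. As $3\mid N_j$ only for even $d_j$, the matrix $s$ has the form in line~3 or~4.

Otherwise we may assume that $(N_1,N_2)>1$. The integer $N_1\cdots N_t/\lcm(N_1,\dots,N_t)$ divides $i$. It is a multiple of $(N_j,N_l)$ whenever $j\neq l$, and of the square of any prime that divides three of the $N_j$. Therefore $(N_1,N_2)=i$ and all other pairs are coprime. Now $p^{(d_1,d_2)}=i+1$. So either $i=3$, $p=2$ and $(d_1,d_2)=2$; or $i=2$, $p=3$ and $(d_1,d_2)=1$, in which case $t=2$ because every $N_j$ is even. If some $k_j$ exceeds $1$, then $(|a_1|,|a_2|)=1$, so we may take $j=1$, and $i^2\nmid N_1$. This says that $i\nmid d_1$, since $2$ has order $6$ modulo $9$ and $3$ has order $2$ modulo $4$. Thus $s$ has the form in line~5 or~6.

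It remains to check the lower bounds on the $d_j$. If $p=2$ then all $d_j\ge2$; if also $i=3$, then $\theta\ge3/4$ and $t\ge2$ force all $d_j\ge3$. If $p=3$, the only possible linear $\varphi_j$ is $x+1$, which has $k_j=1$, so we may take $d_1\ge2$.

\medskip\noindent
{\it The matrix $h$, when no $\varphi_j$ divides $\rho$.}\quad
Here $\chi=\varphi_1\cdots\varphi_t\,(x-1)^{c+e}$, so $h$ is conjugate to $u\oplus s$ with $u$ unipotent of dimension $c+e$. Unless $u$ is empty, its largest Jordan block has size $m$, and $p^{c-1}\le m\le p^c$ by Lemma~\ref{lem:order}(a). In particular $p^{c-1}\le c+2$, so $c\le3$. Thus $u$ is in Table~\ref{tab:unip} and (a) holds. Lemma~\ref{lem:order}(b) gives the statement about stars.

\medskip\noindent
{\it The matrix $h$, when some $\varphi_j$ divides $\rho$.}\quad
By~\eqref{eq:e} we have $d_j\ge e+1$. Since $\deg\rho=c+e$, it follows that $c\ge1$. Put $q=p^{c-1}\ge c$, and let $\varphi^q\mid\rho$ as in Lemma~\ref{lem:order}(c). The quotient $\rho/\varphi^q$ has degree at most $e$, so it is not divisible by $\varphi_j$. Hence $\varphi=\varphi_j$, and
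\[
c+e=\deg\rho\ge qd_j\ge c(e+1)\ge c+e .
\]
Equality holds throughout, so $\rho=\varphi_j^q$, $d_j=e+1$, $q=c$ and $ce=e$. If $e>0$, then $c=1$. If $e=0$, then $\varphi_j$ is linear, so $p$ is odd, and $p^{c-1}=c$ again gives $c=1$. Therefore $\rho=\varphi_j$.

As $1$ is not an eigenvalue of $h$, the map $g$ has a fixed point, and so $|h|=|g|=p|s|$. Thus $h$ is not semisimple, and its elementary divisors are $\varphi_j^2$ and the $\varphi_l$ with $l\ne j$. The matrix $a_j\otimes J_2$ has characteristic polynomial $\varphi_j^2$ and order divisible by $p$, so its only elementary divisor is $\varphi_j^2$. Hence (b) holds.

\medskip\noindent
{\it The converse.}\quad
Let $s$ be in Table~\ref{tab:cores}. The orders of its summands are pairwise coprime, except that the first two have greatest common divisor $i$ in lines~5 and~6 with $k=1$. So $|s|=\frac1i\prod_j(p^{d_j}-1)$ in every line. If (a) or (b) holds, then $|g|=p^c|s|$ and $d=c+e+\sum_jd_j$, with $c=1$ in (b). Thus~\eqref{eq:main} holds, and we need only deduce~\eqref{eq:ineq} from~\eqref{eq:e}.

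This is clear in line~1. In line~2, either $p^{d_1}\ge4$, and then $ip^e\le3\le4\theta$, or $p^{d_1}=3$ and $ip^e=1$. In lines~3--5 the $d_j$ are distinct and $\theta\ge1-\sum_j2^{-d_j}$. So $\theta>1/2$ in line~3, where $ip^e\le2$, and $\theta>3/4$ in lines~4 and~5, where $ip^e=3$. In line~6 we have $ip^e=2$ and $\theta\ge\frac89\cdot\frac23>\frac12$.
\end{proof}

The passage to the tables of~\cite{GMPS} is only a change of labels.

\begin{proof}[Proof of Corollary~$\ref{cor:GMPS}$]
Write $x.y$ for line $y$ of Table $x$ in~\cite{GMPS}. Table~\ref{tab:dict} locates every case of Theorem~\ref{thm:orders} with $e\le1$. The nine entries with $e=2$ in Table~\ref{tab:unip}, read from left to right, are in 2.1, 4.5, 4.11, 4.4, 4.6, 4.8, 4.9, 4.4 and 3.16. In making the comparison, note that $J_1=s_1$ and $J_1\oplus J_1=s_2^3$ when $p=2$, and that $J_1=s_1^2$ when $p=3$.
\end{proof}

\begin{table}[ht]
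\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllllll}
\hline
$e=0$, with $s$ in&line 1&line 2&line 3&line 4&line 5&line 6\\ \hline
$u$ empty&--&2.1&3.8&3.13&3.12$^\dagger$&3.2$^\dagger$\\
$[1]^*$&2.3&2.2&3.14&3.14&3.14$^\dagger$&3.5$^\dagger$\\
$[2]^*$&4.3&3.17&3.15&3.15&3.15$^\dagger$&--\\
case (b)&--&4.1&--&--&--&3.3\\ \hline
\end{tabular}

\medskip
\begin{tabular}{llllllll}
\hline
$e=1$&$[1]$&$[2]$&$[1,1]^*$&$[3]$ or $[3]^*$&$[2,1]^*$&$[4]^*$&case (b)\\ \hline
$p=2$, $t=0$&2.1&4.4&2.2&4.4&4.10&4.7&--\\
$p=2$, $t\ge1$&3.7&3.11&3.14&3.10&3.15&3.16&3.9\\
$p=3$, $t=0$&2.1&4.1&2.2&4.3&--&--&--\\
$p=3$, $t=1$&3.1&3.4&3.5&3.6&--&--&4.2\\ \hline
\end{tabular}
\medskip
\caption{The corresponding lines of~\cite{GMPS}. A dagger indicates that the amendment is needed when $k>1$.}\label{tab:dict}
\end{table}

\section{Elements with at most four cycles}

\subsection{Three standard facts}
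First, a cycle of $f$ of length $\ell$ and a cycle of $f'$ of length $\ell'$ together give $(\ell,\ell')$ cycles of $f\oplus f'$, each of length $\lcm(\ell,\ell')$. Hence
\begin{equation}\label{eq:product}
z(f\oplus f')\ge z(f)z(f'),\quad\text{with equality if and only if }(|f|,|f'|)=1 .
\end{equation}

Second, all cycles of $T_b$ have the same length, namely the least power of $p$ exceeding $b$. Indeed, for the linear map $\hat T_b$ defined as in the proof of Lemma~\ref{lem:order}, every vector $(y,1)$ has annihilator $(x-1)^{b+1}$. This also shows that every case of Theorem~\ref{thm:orders} occurs: take $g=h$, except that for a starred entry one largest block $J_m$ is replaced by $T_m$.

Third, we use the description of the conjugacy classes of $\AGL_d(p)$ in~\cite[Theorem~6.23]{HouBook}, recalled in~\cite[Section~2.3]{Hou}: every element is conjugate to $T_b\oplus h'$ for some $b\ge0$ and some $h'\in\GL_{d-b}(p)$.

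\subsection{Proof of Theorem~\ref{thm:cycles}}

\begin{proof}
Suppose that $z(g)\le4$. Then $|g|\ge p^d/4$, so Theorem~\ref{thm:orders} applies, and we keep the notation of Section~2. The summand $a_j$ is a multiplication in a field, so $z(a_j)=1+k_j\ge2$. By~\eqref{eq:product}, $z(s)\le4$ holds exactly when $t\le1$, or $t=2$, $k_1=k_2=1$ and $(N_1,N_2)=1$. This gives the right half of Table~\ref{tab:cycles}.

In case (b) of Theorem~\ref{thm:orders}, $g$ has a fixed point and is conjugate to $h$. Put $Q=p^{e+1}$. The summand $a_j\otimes J_2$ acts on $\F_Q^2$ as $(y_1,y_2)\mapsto(\alpha y_1,\alpha(y_1+y_2))$, where $\alpha$ has order $(Q-1)/k_j$. A nonzero vector lies in a cycle of length $|\alpha|$ if $y_1=0$, and of length $p|\alpha|$ otherwise. Therefore
\[
z(a_j\otimes J_2)=1+k_j+k_jp^e\ge3 .
\]
By~\eqref{eq:product} there is no other summand, $k_j=1$ and $p^e\le2$. So $g$ is conjugate to $s_1\otimes J_2$ with $p$ odd, or to $s_2\otimes J_2$ with $p=2$.

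In case (a), $g$ is conjugate to $f\oplus s$, where $f=T_b\oplus u'$ and $u$ is conjugate to $J_b\oplus u'$. Here $|f|=p^c$, so $z(g)=z(f)z(s)$. The map $f$ permutes $p^{c+e}$ points, and its shortest cycles have length $|T_b|$. Hence $z(f)\ge p^e$, with equality exactly when $|T_b|=p^c$, that is, when $b=c=0$ or $p^{c-1}\le b<p^c$. Making this choice of $b$ in each entry of Table~\ref{tab:unip} that permits it gives the left half of Table~\ref{tab:cycles}.

If instead $|T_b|<p^c$, then $p^e<z(f)\le4$ and $|u'|=p^c>1$. So $u$ is an unstarred entry with $e\le1$ and $c\ge1$. Thus $u=J_2$, or $p=2$ and $u=J_3$; and $f=u$ because $u'$ is not empty. Now $z(J_2)=2p-1$, and for $p=2$ the cycles of $J_3$ have lengths $1,1,2,4$. It follows that $p=2$, that $s$ is empty, and that $g$ is conjugate to $J_2=s_1\otimes J_2$ or to $J_3$.

Conversely, the counts just made show that every element listed in the theorem has at most four cycles.
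\end{proof}

\end{document}
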